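\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{\vspace{-1cm} A short proof of Fox's bound for the graph removal lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph on $h$ vertices. Fox proved that if an $n$-vertex graph has at most $\delta n^h$ copies of $H$, where $\delta^{-1}$ is a tower of twos of height $5h^4\log\epsilon^{-1}$, then deleting $\epsilon n^2$ edges suffices to destroy them all. We give a short, self-contained proof that uses neither entropy nor regular partitions. It also lowers the height to $5h^2\log\epsilon^{-1}$.
\end{abstract}

\section{Introduction}

Szemer\'edi's regularity lemma \cite{Sz} describes an arbitrary graph by a bounded number of random-like pieces. The description is expensive: Gowers \cite{Go} showed that the number of pieces may have to be a tower of twos whose height is a power of the reciprocal of the error. For this reason one often looks for a second proof of a theorem first obtained by regularity.

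The graph removal lemma is a central example. It goes back to Ruzsa and Szemer\'edi \cite{RuSz} for triangles and to Erd\H{o}s, Frankl, and R\"odl \cite{EFR} in general. Given $\epsilon>0$ and a graph $H$ on $h$ vertices, it provides $\delta>0$ such that, in any $n$-vertex graph with at most $\delta n^h$ copies of $H$, some set of at most $\epsilon n^2$ edges meets every copy. Its consequences include Roth's theorem and the testability of $H$-freeness; see the survey \cite{CF}. The regularity proof makes $\delta^{-1}$ a tower of height polynomial in $\epsilon^{-1}$, and Fox \cite{Fox} reduced the height to $5h^4\log\epsilon^{-1}$.

Fox passes to a union of edge-disjoint copies of $H$ and repeatedly refines a vertex partition. He finds the refinements using superregular tuples in hypergraphs, and measures progress by a defect form of Jensen's inequality for $x\log x$. The simplest proof we know of is that of Conlon and Fox \cite[Section 2.2]{CF}. It keeps the entropy increment, but obtains the refinements from the Frieze--Kannan weak regularity lemma \cite{FK} and its counting lemma. Moshkovitz and Shapira \cite{MS} gave a third proof through a sparse regular approximation lemma, which they derive from weak regularity, entropy, and Pinsker's inequality. They also mention, without giving details, a proof of that lemma in which densities double at each step. Lim \cite{Lim} recently gave a short proof of a form of the hypergraph removal lemma, but it uses an energy increment with polynomially many rounds and does not give the logarithmic height.

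Here we prove Fox's theorem from one greedy procedure and the inequality $(1-q)e^q\le 1$. We need no weak regularity lemma, entropy, defect inequality, equitable partitions, or packing of copies of $H$. The dependence on $h$ improves as a by-product. Define the tower function by $T(1)=2$ and $T(i+1)=2^{T(i)}$.

\begin{theorem}\label{main}
Let $H$ be a graph with $h$ vertices and at least one edge, let $0<\epsilon<1/2$, and suppose $\delta^{-1}\ge T(\lfloor 5h^2\log\epsilon^{-1}\rfloor)$. If a graph $G$ on $n$ vertices has at most $\delta n^h$ copies of $H$, then one can delete at most $\epsilon n^2$ edges of $G$ so that no copy of $H$ remains.
\end{theorem}

Nothing is lost by assuming $\epsilon<1/2$, since otherwise we may delete every edge.

The idea of the proof is as follows. Let $V$ be the vertex set of $G$. By greedily collecting sparse rectangles $A\times B$, we build a set $U\subset V^2$ which contains few edges of $G$ and whose complement still has few copies of $H$. We do this at $L=O(\log\epsilon^{-1})$ levels of accuracy, obtaining $U_1,\ldots,U_L$, and let $\mathcal P_k$ be the partition of $V$ generated by the sides of the rectangles used before level $k$. The \emph{risk} of a pair $(u,v)$ at level $k$ is the density of $U_k$ between the parts of $\mathcal P_k$ containing $u$ and $v$. At most an $e^{-s}$ fraction of all pairs can run a total risk of $s$ and still avoid every $U_k$. So we can afford to delete the edges that lie in some $U_k$, touch a very small part, or have total risk at least $2\log\epsilon^{-1}$. If a copy of $H$ remained, there would be a level $k$ at which the risks of its edges sum to at most $1/2$. By the union bound, at least half of the ways of moving its vertices within their parts would then avoid $U_k$. That gives more copies of $H$ than the complement of $U_k$ has.

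Much of this plan has earlier sources. From Fox \cite{Fox} we take the chain of logarithmically many partitions, and the insight that having few copies of $H$ forces a constant fraction of some pair of parts to be sparse. Deducing this from a global count of copies is the idea of Conlon and Fox \cite{CF}. Keeping only edges that behave like points of density is the method of the infinitary proofs of Elek and Szegedy \cite{ES} and Towsner \cite{To}. Our contribution is to use the greedy covering in place of weak regularity, and the exponential bound on the risk of individual edges in place of the entropy increment.

Section \ref{keysect} constructs the sets $U_k$, and Section \ref{tailsect} bounds the total risk. Section \ref{proofsect} combines the two, and we end with some remarks on variants. Logarithms are natural throughout.

\section{Key Lemma}\label{keysect}

Let $H$ have vertex set $[h]=\{1,\ldots,h\}$ and $m$ edges, each written as an ordered pair $(i,j)$ in one fixed way. Let $G$ have vertex set $V$ of size $n$, and let $E\subset V^2$ be the set of ordered pairs of adjacent vertices. For any $F\subset V^2$, not necessarily symmetric, put
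$$t(F)=\mathbb P\big[(x_i,x_j)\in F\text{ for every edge }(i,j)\text{ of }H\big],$$
where $x_1,\ldots,x_h$ are independent and uniform in $V$. Thus $t(E)n^h$ is the number of homomorphisms from $H$ to $G$. A \emph{rectangle} is a set $A\times B$ with $A,B\subset V$. Its \emph{sides} $A$ and $B$ may overlap.

The following lemma takes the place of weak regularity. The second half of its proof is a one-sided version of the usual edge-by-edge proof of the counting lemma (see \cite{BCLSV}).

\begin{lemma}\label{keylemma}
For all real numbers $0<\alpha\le 1/2$ and $r\ge1$, there is a union $U$ of at most $r$ rectangles such that
$$|E\cap U|\le\alpha n^2\qquad\text{and}\qquad t(V^2\setminus U)\le\alpha^{-m}\big(t(E)+1/r\big).$$
\end{lemma}

\begin{proof}
Start with $U=\emptyset$. As long as there is a rectangle $R$ such that $R\setminus U$ has at least $n^2/r$ elements, of which at most an $\alpha$ fraction lie in $E$, replace $U$ by $U\cup R$. The pieces $R\setminus U$ added in different steps are disjoint. Hence there are at most $r$ steps, and $|E\cap U|\le\alpha|U|\le\alpha n^2$ at the end. Let $F=V^2\setminus U$. Since the process has stopped, every rectangle $R$ satisfies $|R\cap F|<n^2/r$ or $\alpha|R\cap F|<|R\cap F\cap E|$. In either case,
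\begin{equation}\label{rect}
|R\cap F|\le\alpha^{-1}|R\cap E|+n^2/r.
\end{equation}

Order the edges of $H$. Let $t_\ell$ be the probability that the random map $i\mapsto x_i$ sends the first $\ell$ edges into $F$ and the others into $E$, so that $t_0=t(E)$ and $t_m=t(F)$. Let $(i,j)$ be the $\ell$th edge, and fix all variables except $x_i$ and $x_j$. No other edge of $H$ contains both $i$ and $j$. So the pairs $(x_i,x_j)$ for which the first $\ell-1$ edges go into $F$ and the last $m-\ell$ go into $E$ form a rectangle $R$, possibly empty. As the fixed variables vary, the averages of $|R\cap F|/n^2$ and $|R\cap E|/n^2$ are $t_\ell$ and $t_{\ell-1}$. Therefore (\ref{rect}) gives $t_\ell\le\alpha^{-1}t_{\ell-1}+1/r$. Since $\alpha^{-1}\ge2$,
$$t_\ell+1/r\le\alpha^{-1}(t_{\ell-1}+1/r).$$
Applying this for $\ell=1,\ldots,m$ proves the lemma.
\end{proof}

\section{A tail inequality for nested partitions}\label{tailsect}

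A \emph{cell} of a partition $\mathcal P$ of $V$ is a rectangle whose sides are parts of $\mathcal P$, possibly the same part. The cells partition $V^2$. The next lemma says that few pairs survive a large total risk. It is a finite form of L\'evy's conditional Borel--Cantelli lemma, and the proof is the standard exponential supermartingale argument (see, e.g., Freedman \cite{Fr}).

\begin{lemma}\label{tail}
Let $\mathcal P_1,\ldots,\mathcal P_L$ be partitions of $V$, each refining the one before. Let $U_1,\ldots,U_L\subset V^2$ be such that $U_j$ is a union of cells of $\mathcal P_k$ whenever $j<k$. For $z\in V^2$, put $q_k(z)=|C\cap U_k|/|C|$, where $C$ is the cell of $\mathcal P_k$ containing $z$. Then, for every $s\ge 0$, at most $e^{-s}n^2$ pairs $z\notin U_1\cup\cdots\cup U_L$ satisfy $q_1(z)+\cdots+q_L(z)\ge s$.
\end{lemma}

\begin{proof}
Give every pair weight $1$. In round $k=1,\ldots,L$, multiply the weight of $z$ by $0$ if $z\in U_k$, and by $e^{q_k(z)}$ otherwise. On a cell $C$ of $\mathcal P_k$, the functions $q_1,\ldots,q_k$ and the indicators of $U_1,\ldots,U_{k-1}$ are constant, so all pairs in $C$ enter round $k$ with the same weight. This round therefore multiplies the total weight of $C$ by $(1-q)e^q\le1$, where $q$ is the value of $q_k$ on $C$. Hence the final weights sum to at most $n^2$. Each pair counted in the lemma has final weight at least $e^s$.
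\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsect}

We may assume that $G$ contains a copy of $H$. Let
$$s=2\log\epsilon^{-1},\qquad L=\lceil h^2s\rceil,\qquad \alpha=\frac{\epsilon}{6L},$$
and define increasing sequences of real numbers by
$$p_1=1,\qquad r_k=5\alpha^{-m}(p_k/\alpha)^h,\qquad p_{k+1}=4^{r_k}p_k.$$
We use the hypothesis on the number of copies only through the inequality
\begin{equation}\label{few}
t(E)\le 1/r_L,
\end{equation}
which is a routine calculation given at the end of the section.

\medskip
\noindent{\bf The partitions.}
For each $k\in[L]$, apply Lemma \ref{keylemma} with $r=r_k$. By (\ref{few}), we obtain a union $U_k$ of at most $r_k$ rectangles with $|E\cap U_k|\le\alpha n^2$ and
\begin{equation}\label{upper}
t(V^2\setminus U_k)\le 2\alpha^{-m}/r_k=\tfrac25(\alpha/p_k)^h.
\end{equation}
Let $\mathcal P_1=\{V\}$, and obtain $\mathcal P_{k+1}$ by splitting the parts of $\mathcal P_k$ according to membership in each of the at most $2r_k$ sides of the rectangles forming $U_k$. Then $\mathcal P_k$ has at most $p_k$ parts, and the hypotheses of Lemma \ref{tail} hold. Let $q_k$ be as in that lemma.

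\medskip
\noindent{\bf The deleted edges.}
Call a pair $z=(u,v)\in E$ \emph{bad} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $z\in U_k$ for some $k\in[L]$;
\item[(b)] for some $k\in[L]$, one of $u,v$ lies in a part of $\mathcal P_k$ with fewer than $\alpha n/p_k$ vertices;
\item[(c)] $q_1(z)+\cdots+q_L(z)\ge s$.
\end{enumerate}
At most $L\alpha n^2$ pairs in $E$ satisfy (a). For each $k$, the parts described in (b) contain at most $\alpha n$ vertices altogether, so at most $2L\alpha n^2$ pairs satisfy (b). By Lemma \ref{tail}, at most $\epsilon^2n^2$ pairs satisfy (c) but not (a). The number of bad pairs is thus at most $(\epsilon/2+\epsilon^2)n^2\le\epsilon n^2$. Delete the edge $uv$ for every bad pair $(u,v)$.

\medskip
\noindent{\bf No copy of $H$ remains.}
Suppose that $i\mapsto v_i$ is a homomorphism from $H$ to the remaining graph. For every edge $(i,j)$ of $H$ the pair $(v_i,v_j)$ fails (c), so
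$$\sum_{k=1}^L\ \sum_{(i,j)\in E(H)}q_k(v_i,v_j)\le ms\le L/2.$$
Fix $k$ for which the inner sum is at most $1/2$. Let $A_i$ be the part of $\mathcal P_k$ containing $v_i$, except that $A_i=V$ if $i$ is isolated in $H$. Since the pairs $(v_i,v_j)$ also fail (b), we have $|A_i|\ge\alpha n/p_k$ for all $i$.

Choose $x_i\in A_i$ uniformly and independently for $i\in[h]$. For each edge $(i,j)$ of $H$, the pair $(x_i,x_j)$ is uniform on the cell containing $(v_i,v_j)$, so it lies in $U_k$ with probability $q_k(v_i,v_j)$. By the union bound, with probability at least $1/2$ none of these $m$ pairs lies in $U_k$. Hence
$$t(V^2\setminus U_k)\ge\frac12\prod_{i=1}^h\frac{|A_i|}{n}\ge\tfrac12(\alpha/p_k)^h,$$
contradicting (\ref{upper}).

\medskip
\noindent{\bf The height of the tower.}
It remains to check (\ref{few}). Put $y_k=4hr_k$. From $r_{k+1}=4^{hr_k}r_k$ and $y_k\ge4$ we get
$$y_{k+1}=y_k2^{y_k/2}\le2^{y_k}.$$
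Since $h\ge2$ and $\epsilon<1/2$, we have $L\ge6$ and $m+h\le h^2\le L$, and each of $20h$, $6L$, and $\epsilon^{-1}$ is at most $2^L$. Therefore
$$y_1=20h(6L/\epsilon)^{m+h}\le2^{L+2L^2}\le T(L).$$
Also $2L\le4h^2\log\epsilon^{-1}+2\le5h^2\log\epsilon^{-1}$. Together these give $2^{y_L}\le T(2L)\le\delta^{-1}$, so $\delta^{1/h}\le16^{-r_L}$.

As $G$ contains a copy of $H$, we have $\delta n^h\ge1$, that is, $1/n\le\delta^{1/h}$. There are at most $h!\,\delta n^h$ injective homomorphisms from $H$ to $G$, and at most $\binom h2n^{h-1}$ maps from $[h]$ to $V$ that are not injective. Using $2h^h\le 5L^h\le r_L$, we conclude that
$$t(E)\le h!\,\delta+\binom h2\frac1n\le2h^h\delta^{1/h}\le r_L16^{-r_L}\le1/r_L.$$
This proves (\ref{few}), and with it Theorem \ref{main}. \qed

\section{Concluding remarks}

\noindent{\bf Removing homomorphisms.}
The deletion argument used only (\ref{few}), and did not require the vertices $v_i$ to be distinct. With $\delta$ as in Theorem \ref{main} we have $\delta\le1/r_L$. So if there are at most $\delta n^h$ homomorphisms from $H$ to $G$, then deleting at most $\epsilon n^2$ edges leaves a graph to which $H$ has no homomorphism.

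\medskip
\noindent{\bf Directed graphs.}
We never used the symmetry of $E$, and we counted bad pairs as ordered pairs. Theorem \ref{main} therefore holds for directed graphs with the same proof, provided that $H$ has at most one arc between any two vertices. This condition is what makes $R$ a rectangle in the second half of the proof of Lemma \ref{keylemma}. It is met by directed cycles of length at least three, from which Kr\'al', Serra, and Vena \cite{KSV} derive the arithmetic removal lemma in arbitrary finite groups.

\medskip
\noindent{\bf Further directions.}
For fixed $H$, our tower height has the same order as Fox's, and sharpening Lemma \ref{tail} alone cannot change this. Indeed, if each $U_k$ covers exactly half of every cell of $\mathcal P_k$, then a $2^{-L}$ fraction of the pairs avoid all the $U_k$, and each has total risk $L/2$. To lower the height by this method, one would need either more information about how the sets $U_k$ overlap, or a way to pass from one level to the next without exponentiating the number of parts.

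\begin{thebibliography}{99}
\bibitem{Fr} D. Freedman, Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product, {\it Ann. Probab.} {\bf 1} (1973), 910--925.
\end{thebibliography}

\end{document}
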